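\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\Qed}{\hfill$\square$\medskip}

\begin{document}

\title{Legendrian barcodes and interlinking:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove the Entov--Polterovich bound on Poisson bracket invariants in terms of Legendrian contact homology, replacing deformations of symplectic forms and of Lagrangian cobordisms by one explicit almost complex structure. Their theorem on Hamiltonian chords in $\R^{2n}$ is also proved, in a stronger form, without contact homology.
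\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Interlinking}

Entov and Polterovich \cite{EP} discovered that a long bar in the contact homology barcode of two Legendrian submanifolds forces {\it interlinking}: each Hamiltonian separating two levels of the symplectization has a short trajectory from the cylinder over the first Legendrian to the cylinder over the second. The purpose of this note is to give a simpler proof of their theorem, with the same hypotheses and the same constant.

Let $Z_0,Z_1$ be disjoint subsets of a symplectic manifold $(N,\omega)$, and let $H:N\times\SP^1\to\R$ be a Hamiltonian. A {\it chord from $Z_0$ to $Z_1$ of time-length $T$} is a trajectory which visits $Z_0$ at some moment $t_0$ and $Z_1$ at the moment $t_0+T>t_0$. We call $H$ {\it complete} if its flow exists for all times, and put
\[
\Delta(H;Z_0,Z_1):=\inf_{Z_1\times\SP^1}H-\sup_{Z_0\times\SP^1}H .
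\]
Our signs are $i_{\sgrad H}\,\omega=-dH$ and $\{F,G\}=dF(\sgrad G)$.

\subsection{The main theorem}

Fix a connected exact symplectic manifold $(P,d\vartheta)$ with bounded geometry at infinity. Let $\Sigma=P\times\R(z)$ carry the contact form $\lambda=dz+\vartheta$, and let $S\Sigma=\Sigma\times\R_+(s)$ carry the symplectic form $\omega=d(s\lambda)$. Given disjoint closed Legendrian submanifolds $\Lambda_0,\Lambda_1\subset\Sigma$ and $0<s_-<s_+$, put
\[
M=\Sigma\times[s_-,s_+],\quad X_i=\Lambda_i\times[s_-,s_+],\quad Y_0=\{s=s_-\},\quad Y_1=\{s=s_+\}.
\]
The invariant $pb^+_M(X_0,X_1,Y_0,Y_1)$ is the infimum of $\sup_M\{F,G\}$ over all $F,G\in C^\infty(M)$ such that the vector field $F\sgrad G$ is complete and
\[
F|_{X_0}\le 0,\quad F|_{X_1}\ge 1,\quad G|_{Y_0}\le 0,\quad G|_{Y_1}\ge 1 .
\]

The pair $(\Lambda_0,\Lambda_1)$ has a barcode, recalled in Section~\ref{subsec-barcode}. For $\sigma>1$, the number $l_{min,\sigma}(\Lambda_0,\Lambda_1,\lambda)\in(0,+\infty]$ is the first moment $l$ at which a bar reaching beyond $\sigma l$ is born.

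\begin{thm}[{\cite[Theorem 4.9, Corollary 4.11]{EP}}]\label{thm-main}
Suppose that $l:=l_{min,s_+/s_-}(\Lambda_0,\Lambda_1,\lambda)$ is finite, and put $\mu:=(s_+-s_-)\,l$.

\smallskip\noindent
A. One has $pb^+_M(X_0,X_1,Y_0,Y_1)\ge 1/\mu$.

\smallskip
Further, let $M$ be symplectically embedded, as a closed subset of codimension zero, in a symplectic manifold $N$ without boundary. Let $H:N\to\R$ be a complete time-independent Hamiltonian.

\smallskip\noindent
B. If $\Delta:=\Delta(H;Y_0,Y_1)>0$, then $H$ has a chord from $X_0$ to $X_1$ of time-length at most $\mu/\Delta$.

\smallskip\noindent
C. If $\Delta:=\Delta(H;X_1,X_0)>0$ and $M\cap\supp H$ is compact, then $H$ has a chord from $Y_0$ to $Y_1$ of time-length at most $\mu/\Delta$.
\end{thm}

Part A is the key result of \cite{EP}. The applications to contact dynamics are deduced there from Theorem~\ref{thm-main}, applied to $\Sigma$ or to $\Sigma\times T^*\SP^1$, and we do not repeat those deductions.

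\subsection{Sample application: chords in $\R^{2n}$}

Take distinct points $x_0,x_1\in\R^n$. For $n\ge2$ consider the following subsets of $(\R^{2n},dp\wedge dq)$:
\[
X_i=\{s_-\le|p|\le s_+,\ q=x_i\},\quad Y_0=\{|p|=s_-\},\quad Y_1=\{|p|=s_+\}.
\]
This is the quadruple above for two fibers of $\Sigma=ST^*\R^n\cong J^1\SP^{n-1}$. For $n=1$ suppose that $x_0<x_1$ and take the sides of a rectangle:
\[
X_i=[s_-,s_+]\times\{x_i\},\quad Y_0=\{s_-\}\times[x_0,x_1],\quad Y_1=\{s_+\}\times[x_0,x_1].
\]

\begin{thm}[{cf.\ \cite[Theorem 1.1]{EP}}]\label{thm-R2n}
Let $H:\R^{2n}\times\SP^1\to\R$ be complete, and put $\mu:=(s_+-s_-)|x_1-x_0|$.

\smallskip\noindent
A. Let $\Delta:=\Delta(H;X_1,X_0)>0$. If $n\ge2$, suppose also that $H$ is time-independent and that $\supp H\cap\{s_-\le|p|\le s_+\}$ is compact. Then $H$ has a chord from $Y_0$ to $Y_1$ of time-length at most $\mu/\Delta$.

\smallskip\noindent
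B. Let $\Delta:=\Delta(H;Y_0,Y_1)>0$. Then $H$ has a chord from $X_0$ to $X_1$ of time-length at most $\mu/\Delta$.
\end{thm}

\begin{rem}
For $n\ge2$, part B is proved in \cite{EP} under a smallness condition on $\partial H/\partial t$, and with a weaker time bound when $H$ depends on time. Neither restriction is needed. Nor is the condition $H|_{X_0}\ge0$, which \cite{EP} imposes in Theorems~\ref{thm-main}.C and \ref{thm-R2n}.A.
\end{rem}

\subsection{Scheme of the proof}

Call $F,G\in C^\infty(M)$ a {\it test pair} if $dF$ has compact support and, for $i=0,1$, we have $F\equiv i$ near $X_i$ and $G\equiv i$ near $Y_i$. An elementary argument reduces all of Theorem~\ref{thm-main} to the inequality
\begin{equation}\label{eq-key}
\max_M\{F,G\}\ge 1/\mu\quad\text{for every test pair }(F,G).
\end{equation}

Let $c>\max\{F,G\}$. Stretching an almost complex structure along the gradient of $G$, we arrange that $dG\wedge dF\le c\,\omega$ on all complex lines. For a generic almost complex structure, however stretched, the bar born at $l$ supplies holomorphic disks with boundary on the {\it trivial} cylinders $\Lambda_i\times\R_+$, whose total area in $M$ is at most $\mu$ and over which $dG\wedge dF$ integrates to $1$. Hence
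\[
1=\int dG\wedge dF\le c\int\omega\le c\mu .
\]

Apart from the definition of the barcode, we quote one result: the continuation map of a trivial cylinder is chain homotopic to the identity (Theorem~\ref{thm-cont}). This is part of the published foundations of Legendrian contact homology, and is also used, in a more general form, in \cite{EP}.

\begin{rem}
The idea of integrating $dF\wedge dG$ over holomorphic disks is due to Buhovsky, Entov and Polterovich \cite{BEP}, who deform $\omega$ to $\omega+\tau\,dF\wedge dG$. In \cite{EP}, Moser's method converts this deformation into an isotopy of two-part Lagrangian cobordisms, along which the primitives on the two parts drift apart by a ``gap''. The proof then needs a theory of such cobordisms and of the shifted morphisms of persistence modules they induce; three of its propositions are quoted from a separate manuscript. The recent sequel \cite{EP26} develops this approach for non-trivial cobordisms. Ganor \cite{Ganor} proved an analogue for wrapped Floer homology by constructing continuation maps for Lagrangian isotopies.

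In our proof of Theorem~\ref{thm-main}, neither the symplectic form nor the Lagrangian moves, and the theory of cobordisms with a gap is replaced by the linear algebra of Lemma~\ref{lem-stretch}. The property of a bar that we use is the same as in \cite{EP,Ganor}.
\end{rem}

\subsection{Plan of the paper}

Section~\ref{sec-chords} reduces Theorem~\ref{thm-main} to \eqref{eq-key}. Section~\ref{sec-lch} recalls what we need about Legendrian contact homology, and Section~\ref{sec-bound} proves \eqref{eq-key}. Section~\ref{sec-R2n}, which is independent of Sections~\ref{sec-lch} and \ref{sec-bound}, proves Theorem~\ref{thm-R2n}.

\section{Poisson brackets and Hamiltonian chords}\label{sec-chords}

\subsection{Chords of vector fields}

The next lemma is a variant of Fathi's dynamical Urysohn theorem \cite{Fathi}. We prove it by averaging along the flow, as in \cite{BEP}, but with an exponential weight.

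\begin{lemma}\label{lem-urysohn}
Let $v$ be a vector field with local flow $\phi_t$ on a manifold $N$ without boundary. Let $Z_0\subset N$ be closed, $Z_1\subset N$ compact, and $T>0$. Suppose that $\phi_{-t}x$ is defined and lies outside $Z_0$ for all $x\in Z_1$ and $t\in[0,T]$. Then there is a compactly supported smooth function $F$ with $F\equiv i$ near $Z_i$ and $\max dF(v)<1/T$.
\end{lemma}

\Pf{Lemma~\ref{lem-urysohn}}
We may assume $Z_1\ne\emptyset$. The hypothesis persists for a compact neighborhood $U$ of $Z_1$ and some $T'>T$. Thus $C:=\bigcup_{0\le t\le T'}\phi_{-t}U$ is compact and misses $Z_0$. Our function will be supported in $C$, so we may cut off $v$ away from $C$ and assume it complete.

Take $f:N\to[0,1]$ supported in $U$ and equal to $1$ near $Z_1$. Choose $0<\delta<T'-T$ so that $f\circ\phi_t=1$ on $Z_1$ for $t\in[0,\delta]$. For $k\ge1$ put
\[
w:=1+\int_0^{T'}e^{k(T'-t)}f\circ\phi_t\,dt,\qquad u:=\frac1k\log w .
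\]
Integration by parts gives
\[
dw(v)=f\circ\phi_{T'}-e^{kT'}f+k(w-1)\le kw ,
\]
so $du(v)\le1$. Outside $C$ we have $u=0$. On $Z_1$ we have $u\ge T'-\delta+k^{-1}\log\delta$, which exceeds $T$ for large $k$. Take $F=\chi\circ u$, where $\chi$ is non-decreasing, $\chi(0)=0$, $\chi\equiv1$ near $[\min_{Z_1}u,+\infty)$ and $\max\chi'<1/T$.
\Qed

\subsection{Reduction to test pairs}

\begin{prop}\label{prop-reduction}
If \eqref{eq-key} holds for some $\mu>0$, then claims A, B and C of Theorem~\ref{thm-main} hold with this $\mu$.
\end{prop}

\Pf{Proposition~\ref{prop-reduction}}
Suppose that B fails. Lemma~\ref{lem-urysohn}, with $v=\sgrad H$, $Z_i=X_i$ and $T=\mu/\Delta$, gives $F$ with $\max\{F,H\}<\Delta/\mu$. For any $\epsilon>0$ there is a function $\chi$ with $0\le\chi'\le(1+\epsilon)/\Delta$ such that $G:=\chi\circ H$ equals $i$ near $Y_i$. For small $\epsilon$, the restriction of $(F,G)$ to $M$ is a test pair violating \eqref{eq-key}. This proves B. In place of completeness, we used only that the trajectories through $X_1$ exist backwards for time $\mu/\Delta$.

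Suppose that A fails, so that $\{F,G\}\le c$ for some $0<c<1/\mu$ and some pair as in the definition of $pb^+_M$. Follow $\sgrad G$ backwards from a point of $X_1$. Up to time $\mu$ we have $F\ge1-c\mu>0$, so the trajectory misses $X_0$. It exists for all this time, being a trajectory of the complete field $F\sgrad G$ with the speed multiplied by the bounded factor $1/F$. Extend $G$ to a smooth function $H$ on $N=S\Sigma$. Since $\Delta(H;Y_0,Y_1)\ge1$, the previous paragraph gives a contradiction.

Suppose that C fails. Lemma~\ref{lem-urysohn}, with $Z_0=Y_0$ and $Z_1=Y_1\cap\supp H$, gives a function $G$ with $\max\{G,H\}<\Delta/\mu$. Changing $G$ away from $Y_0\cup\supp H$, we make it equal to $1$ near all of $Y_1$ without affecting the bracket. Choose $\chi$ with $0\le\chi'\le(1+\epsilon)/\Delta$ so that $F:=\chi(-H)$ equals $i$ near $X_i$. Then $(F,G)$ restricts to a test pair, and $\{F,G\}=\chi'(-H)\{G,H\}$ violates \eqref{eq-key} for small $\epsilon$.
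\Qed

\section{Legendrian contact homology}\label{sec-lch}

\subsection{The barcode}\label{subsec-barcode}

We follow \cite{EP}; for the foundations see \cite{EES,Ekholm,EHK,DR}. Suppose first that $\Lambda=\Lambda_0\sqcup\Lambda_1$ is {\it non-degenerate}, that is, the self-intersections of its projection to $P$ are transverse double points. Let $\cA$ be the free unital $\Z_2$-algebra on the finitely many Reeb chords of $\Lambda$. The {\it action} $|w|$ of a word $w$ is the total time-length of its letters. For $x\in\cA$ let $|x|$ be the largest action of a word occurring in $x$, with $|0|=-\infty$.

A word $a_1\cdots a_k$ is a {\it $01$-word} if each $a_j$ runs from $\Lambda_{i_{j-1}}$ to $\Lambda_{i_j}$, where $i_0=0$ and $i_k=1$. Let $\cC\subset\cA$ be the span of the $01$-words.

Fix any generic cylindrical almost complex structure $J$ on $S\Sigma$ of the kind used to define Legendrian contact homology. In particular, $J$ is $\omega$-compatible, is invariant under dilations of $s$, and satisfies
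\begin{equation}\label{eq-cyl}
J(s\partial_s)=\partial_z,\qquad J(\ker\lambda\cap T\Sigma)=\ker\lambda\cap T\Sigma .
\end{equation}
Call an $\omega$-compatible structure $I$ {\it admissible} if it equals $J$ outside a compact set and satisfies \eqref{eq-cyl} outside $M$. Admissible structures form a contractible space.

An {\it $I$-disk from a chord $a$ to a word $\bb$} is an $I$-holomorphic disk in $S\Sigma$ with boundary on $\Lambda\times\R_+$, one positive boundary puncture asymptotic to $a$, and negative boundary punctures asymptotic to the letters of $\bb$. The word $\bb$ may be empty. Its letters are read along the boundary from the initial point of $a$ to the terminal one. Thus replacing $a$ by $\bb$ in a $01$-word gives a $01$-word.

The differential $\partial$ on $\cA$ counts $J$-disks which are rigid up to dilation, and obeys the Leibniz rule. Since $d\lambda\ge0$ on $J$-complex lines, every $J$-disk has $|\bb|\le|a|$. So $\{x\in\cC:|x|<r\}$ is a finite-dimensional complex; denote its homology by $V_r$. The persistence module $\{V_r\}$ is a direct sum of interval modules \cite{CB}, supported on intervals $(\alpha,\beta]$ or $(\alpha,+\infty)$ called {\it bars}.

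By definition, $l_{min,\sigma}(\Lambda_0,\Lambda_1,\lambda)$ is the least $\alpha$ among the bars which are infinite or have $\beta>\sigma\alpha$, and is $+\infty$ if there are none. For degenerate $\Lambda$, it is the lower limit of these numbers over non-degenerate Legendrian perturbations converging to $\Lambda$ in $C^\infty$.

\subsection{Changing the almost complex structure}

By a {\it broken disk} we mean a holomorphic building of disks in which the components of one level are holomorphic for admissible structures, and the remaining levels, if any, are $J$-holomorphic.

\begin{thm}[Ekholm; Ekholm--Honda--K\'alm\'an]\label{thm-cont}
For $I$ in a dense set of admissible structures, the count of rigid $I$-disks defines a unital algebra morphism $\Phi:\cA\to\cA$, and
\[
\Phi+{\rm id}=\partial K+K\partial
\]
for a linear map $K$ of the form
\[
K(a_1\cdots a_k)=\sum_{j=1}^k\Phi(a_1\cdots a_{j-1})\,K(a_j)\,a_{j+1}\cdots a_k .
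\]
A word $\bb$ occurs in $K(a)$ only if there is a broken disk from $a$ to $\bb$.
\end{thm}

This is \cite[Lemma 3.14]{EHK} for the fixed cylinder $\Lambda\times\R_+$ and a path of structures from $J$ to $I$; for $J$ the only rigid disks are trivial strips, which give the identity. That paper is written for links in $\R^3$, and the underlying analysis in all dimensions is in \cite[Appendix B, Lemma B.15]{Ekholm}. The proof of \cite[Proposition 4.5]{EP} quotes the same result for moving cobordisms.

\section{The lower bound on the Poisson bracket}\label{sec-bound}

Fix a test pair $(F,G)$ and a number $c>\max_M\{F,G\}$. This maximum is non-negative, since the bracket vanishes near $\partial M$. The form $dG\wedge dF$ has compact support in the interior of $M$. Until the last paragraph of this section, $\Lambda$ is non-degenerate.

\subsection{Stretching along a gradient}

\begin{lemma}\label{lem-stretch}
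There is an admissible $I$ such that
\begin{equation}\label{eq-stretch}
(dG\wedge dF)(v,Iv)<c\,\omega(v,Iv)\quad\text{for all non-zero }v\in TM .
\end{equation}
\end{lemma}

\Pf{Lemma~\ref{lem-stretch}}
We use the metric $\omega(\cdot,J\cdot)$, for which $\sgrad G=J\nabla G$. Take $\rho\ge0$ with compact support in the interior of $M$ and equal to $1$ on $\supp(dG\wedge dF)$. For $k>0$ put $m:=1+k\rho|\nabla G|^2$ and
\[
Iv:=Jv+k\rho\Big(\langle v,\nabla G\rangle J\nabla G+\frac1m\langle v,J\nabla G\rangle\nabla G\Big).
\]
This is smooth, and equals $J$ where $\rho\nabla G=0$. Where $\nabla G\ne0$, put $e=\nabla G/|\nabla G|$ and write $v=xe+yJe+v'$ with $v'\perp e,Je$. Then
\[
Iv=-\frac ym\,e+mx\,Je+Jv',\qquad \omega(v,Iv)=h^2+|v'|^2,
\]
where $h:=(mx^2+y^2/m)^{1/2}$. So $I$ is an admissible almost complex structure.

It suffices to check \eqref{eq-stretch} where $dG\wedge dF\ne0$. There
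\begin{align*}
(dG\wedge dF)(v,Iv)&=|\nabla G|\;dF\Big(x\,Iv+\frac ym\,v\Big)\\
&=h^2\{F,G\}+|\nabla G|\;dF\Big(x\,Jv'+\frac ym\,v'\Big),
\end{align*}
because the multiples of $e$ cancel. The last vector has length $h|v'|/\sqrt m$. As $\rho=1$, we have $|\nabla G|/\sqrt m\le1/\sqrt k$. Therefore
\[
(dG\wedge dF)(v,Iv)\le\Big(\max\{F,G\}+\frac{\max|\nabla F|}{2\sqrt k}\Big)\big(h^2+|v'|^2\big),
\]
and any large $k$ will do.
\Qed

\begin{rem}
This is neck stretching \cite{BEHWZ}, performed on all the levels of $G$ at once. Inequality \eqref{eq-stretch} says that $I$ is tamed by the form $\omega+c^{-1}dF\wedge dG$ of \cite{BEP}. For a general criterion for two symplectic forms to tame a common structure, see \cite{MNW}.
\end{rem}

\subsection{Two integrals over a disk}

\begin{lemma}\label{lem-stokes}
Let $I$ be admissible, let $a$ be a chord from $\Lambda_i$ to $\Lambda_j$, and let $u$ be an $I$-disk from $a$ to $\bb$. Write $u_M$ for its part lying in $M$. Then
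\[
0\le\int_{u_M}\omega\le s_+|a|-s_-|\bb|,\qquad \int_{u_M}dG\wedge dF=j-i .
\]
\end{lemma}

\Pf{Lemma~\ref{lem-stokes}}
Take $s'_-<s_-$ and $s'_+>s_+$ which are regular values of $s\circ u$ and of its restriction to the boundary. Orient the corresponding level curves $\gamma_\pm$ as boundaries of sublevel sets. The form $\lambda$ vanishes on $\Lambda\times\R_+$, and $u^*d\lambda\ge0$ outside $M$ by \eqref{eq-cyl}. Stokes' theorem gives $\int_{\gamma_+}u^*\lambda\le|a|$ and $\int_{\gamma_-}u^*\lambda\ge|\bb|$. Since $u^*\omega\ge0$,
\[
0\le\int_{u_M}\omega\le s'_+\int_{\gamma_+}u^*\lambda-s'_-\int_{\gamma_-}u^*\lambda\le s'_+|a|-s'_-|\bb| .
\]
Now let $s'_\pm\to s_\pm$.

Extend $G$ to $S\Sigma$ by $0$ below $M$ and by $1$ above $M$. Extend $F$ so that it equals $0$ on $\Lambda_0\times\R_+$, equals $1$ on $\Lambda_1\times\R_+$, and is independent of $s$ for large $s$. The form $G\,dF$ vanishes on $\Lambda\times\R_+$ and below $M$, and equals $dF$ above $M$. Hence
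\[
\int_{u_M}dG\wedge dF=\int_u d(G\,dF)=\int_a dF=j-i .
\]
\Qed

\subsection{End of the proof}

\Pf{Theorem~\ref{thm-main}}
By Proposition~\ref{prop-reduction}, it is enough to prove \eqref{eq-key}, that is, to show that $c\mu\ge1$. Since $dG\wedge dF$ has compact support, \eqref{eq-stretch} is an open condition on $I$. So we may choose $I$ satisfying both Lemma~\ref{lem-stretch} and Theorem~\ref{thm-cont}.

Put $\sigma=s_+/s_-$. By Lemma~\ref{lem-stokes}, a disk from $a$ to $\bb$ has $|\bb|\le\sigma|a|$. The same holds for broken disks, as their $J$-holomorphic levels do not increase the action. Thus $\Phi$ and $K$ preserve $\cC$ and multiply the action by at most $\sigma$.

There is a bar with left end $l$ which contains some $r>\sigma l$. Represent its generator by a cycle $x\in\cC$ with $|x|\le l$. The class of $x$ in $V_r$ is not in the image of $V_l$. The cycle $\Phi x=x+\partial Kx$ has the same class in $V_r$, because $|Kx|\le\sigma l<r$. Therefore $|\Phi x|\ge l$.

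Consequently, there are a $01$-word $w=a_1\cdots a_k$ occurring in $x$ and a word $w'$ occurring in $\Phi w$ such that
\[
|w|\le l\le|w'| .
\]
By the definition of $\Phi$, we have $w'=\bb_1\cdots\bb_k$, with an $I$-disk $u^j$ from $a_j$ to $\bb_j$ for each $j$. Sum Lemma~\ref{lem-stokes} over these disks. Since $w$ is a $01$-word, the integrals of $dG\wedge dF$ telescope to $1$, and \eqref{eq-stretch} gives
\[
1=\sum_j\int_{u^j_M}dG\wedge dF\le c\sum_j\int_{u^j_M}\omega\le c\,\big(s_+|w|-s_-|w'|\big)\le c\mu .
\]

Finally, let $\Lambda$ be degenerate. A test pair for $\Lambda$ is a test pair for all nearby Legendrians. Apply \eqref{eq-key} to non-degenerate perturbations along which $l_{min,\sigma}$ tends to $l$, and pass to the limit.
\Qed

\section{The case of $\R^{2n}$}\label{sec-R2n}

This section uses two classical results.

\begin{thm}[Sikorav \cite{Sikorav}]\label{thm-gf}
Let $Z$ be a closed manifold, and let $L\subset T^*Z$ be Hamiltonian isotopic to the zero section. Then $L$ has a generating function $S:Z\times\R^d\to\R$ which equals a non-degenerate quadratic form $Q(\xi)$ outside a compact set. That is, $\{\partial_\xi S=0\}$ is a regular level, mapped diffeomorphically onto $L$ by $(z,\xi)\mapsto(z,\partial_zS)$.
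\end{thm}

\begin{thm}[{Gromov \cite[Section 2.3.B]{Gromov}}]\label{thm-gromov}
There is no closed embedded exact Lagrangian submanifold in $\R^2\times T^*\SP^1$.
\end{thm}

For $n\ge2$ we apply the saddle point principle \cite{Rabinowitz} to a generating function, in the spirit of \cite{Viterbo}, with $p$ as the base variable. The suspension in Step 1 is taken from \cite{BEP,EP17}. The case $n=1$ is due to \cite{EP17}; we include a short argument, which uses a torus of the kind introduced by Mohnke \cite{Mohnke}.

\Pf{Theorem~\ref{thm-R2n}.B}
Assume that $x_0=0$ and that the required chord does not exist.

\medskip\noindent
{\sc Step 1: Suspension.}
Equip $\R^{2n}\times T^*\SP^1(r,\tau)$ with the form $dp\wedge dq+dr\wedge d\tau$, and write $\widetilde Z=Z\times\{r=0\}$ for $Z\subset\R^{2n}$. The autonomous Hamiltonian $H(p,q,\tau)+r$ is complete, and its trajectories project to those of $H$. By compactness, for some $T>\mu/\Delta$ it has no chord from $\tX_0$ to $\tX_1$ of time-length at most $T$.

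Choose $\chi$ with $0\le\chi'\le T$ so that $G:=\chi(H+r)$ equals $0$ near $\tY_0$ and $\mu$ near $\tY_1$. The flow $g_t$ of $G$ is complete, and
\begin{equation}\label{eq-disjoint}
g_t(\tX_0)\cap\tX_1=\emptyset\quad\text{for }0\le t\le1 .
\end{equation}
For $\alpha:=q\,dp-r\,d\tau$, Cartan's formula gives
\begin{equation}\label{eq-action}
g_t^*\alpha=\alpha+dA_t,\qquad A_t:=\int_0^t\big(G+\alpha(\sgrad G)\big)\circ g_{t'}\,dt' .
\end{equation}
In particular, $A_t=tG$ at the critical points of $G$.

\medskip\noindent
{\sc Step 2: The case $n=1$.}
Round off the corners of the rectangle from the inside, so close to $Y_0\cup Y_1$ that $G$ is locally constant near the suspensions of the new arcs. We obtain a smooth curve $\gamma$ enclosing an area $\mu'<\mu$. Put
\[
L_t:=g_t(\widetilde\gamma\cap\tX_0)\cup(\widetilde\gamma\setminus\tX_0),\qquad 0\le t\le1 .
\]
The flow is the identity near the boundary of $\widetilde\gamma\cap\tX_0$, and each point of $\widetilde\gamma\setminus\tX_0$ is fixed or lies in $\tX_1$. By \eqref{eq-disjoint}, $L_t$ is an embedded Lagrangian torus.

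The period of $\alpha$ on a $\tau$-circle in $\widetilde\gamma\cap\tY_0$ is zero. Orient $\gamma$ so that it runs along $X_0$ from $Y_0$ to $Y_1$. By \eqref{eq-action}, the corresponding period on $L_t$ is $-\mu'+t\mu$. So $L_{\mu'/\mu}$ is exact, contrary to Theorem~\ref{thm-gromov}.

\medskip\noindent
{\sc Step 3: A function without critical points, for $n\ge2$.}
Let $B=\{s_-\le|p|\le s_+\}\subset\R^n$. The compact set $C=\bigcup_{0\le t\le1}g_{-t}\tX_1$ lies in $\{|p|<R,\ |q|<R\}$ for some $R$. Replace $G$ by
\begin{equation}\label{eq-cutoff}
\rho\,G+(1-\rho)\,\mu\,\beta(p),
\end{equation}
where $\rho$ is compactly supported and equals $1$ near $C$, while $\beta$ equals $0$ near $\{|p|\le s_-\}$ and $1$ near $\{|p|\ge s_+\}$. The flow remains complete and satisfies \eqref{eq-disjoint}. Moreover, for some small $\delta>0$, the new $G$ is locally constant near
\[
W:=\{r=0,\ \dist(p,\partial B)\le\delta\}.
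\]

Choose a compactly supported function $\psi(p)$ which vanishes on $B$ and equals $Rp_1$ near $\{|p|\le R,\ \dist(p,B)\ge\delta\}$. Put $L=\{q=\nabla\psi(p),\ r=0\}$. We claim that
\begin{equation}\label{eq-disjoint2}
g_1(L)\cap\tX_1=\emptyset .
\end{equation}
Indeed, let $y\in L$ lie over $p$, with $g_1y\in\tX_1$. Then $y\in C$, so $|p|<R$ and $|\nabla\psi(p)|<R$. This forces $\dist(p,B)<\delta$. If $p\in B$, then $y\in\tX_0$, contrary to \eqref{eq-disjoint}. If $p\notin B$, then $y\in W$, so $g_1y=y\notin\tX_1$.

Both $G$ and $\psi$ are constant for large $|p|$, so we may let $p$ range over a large torus $\mathbb T^n$. The phase space becomes $T^*(\mathbb T^n\times\SP^1)$, with canonical form $\alpha$. Let $S(p,\tau,\xi)$ be a generating function of $g_1L$ as in Theorem~\ref{thm-gf}. By \eqref{eq-action}, after adding a constant to $S$, its value at the point corresponding to $g_1y$ is $\psi(y)+A_1(y)$ for all $y\in L$. By \eqref{eq-disjoint2}, the function
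\[
f:=S-\langle x_1,p\rangle\quad\text{on}\quad E:=B\times\SP^1\times\R^d
\]
has no critical points.

The critical points of $f_p:=f(p,\cdot,\cdot)$ correspond to the points of $g_1L$ over $p$ with $r=0$. If $p\in B$ is within $\delta$ of $\partial B$, these points lie in $W$ and are fixed by the flow. So the only possible critical value of $f_p$ is $-\langle x_1,p\rangle$ near the inner sphere, and $\mu-\langle x_1,p\rangle$ near the outer one. Since $\mu-s_+|x_1|=-s_-|x_1|$, we conclude:
\begin{itemize}
\item[(a)] for $p\in\partial B$, all critical values of $f_p$ are at least $-s_-|x_1|$;
\item[(b)] for $p_*=(s_-+\delta)x_1/|x_1|$, all critical values of $f_{p_*}$ are less than $-s_-|x_1|$.
\end{itemize}

\medskip\noindent
{\sc Step 4: Minimax.}
Split $\R^d=U_-\oplus U_+$ into the negative and positive spaces of $Q$, and take a large ball $D\subset U_-$ about $0$. Let $\Gamma$ be the set of continuous maps $D\to E$ which equal $\xi\mapsto(p_*,0,\xi)$ on $\partial D$. Let $\Gamma_*\subset\Gamma$ consist of the maps into $\{p=p_*\}$. Put
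\[
c:=\inf_{\gamma\in\Gamma}\max_Df\circ\gamma\ \le\ c_*:=\inf_{\gamma\in\Gamma_*}\max_Df\circ\gamma .
\]
By Brouwer's theorem, each $\gamma\in\Gamma$ meets $\{\xi\in U_+\}$. As $f-Q$ is bounded, $c$ is finite and, for large $D$, exceeds the values of $f$ on $\gamma(\partial D)$. The Palais--Smale condition holds because $\partial_\xi f=dQ$ for large $\xi$. Hence $c_*$ is a critical value of $f_{p_*}$: otherwise a downward gradient flow would push an almost optimal $\gamma\in\Gamma_*$ below the level $c_*$.

By (b), $c\le c_*<-s_-|x_1|$. By (a), $c$ is a regular value of $f|_{\partial E}$, and it is a regular value of $f$ as well. So there is a bounded vector field on $E$, tangent to $\partial E$, along which $f$ decreases at a uniform rate near the level $c$; for large $\xi$ take $-\nabla Q/|\nabla Q|$. Cut it off by a function of $f$ supported near $c$. Its flow preserves $\Gamma$ and pushes an almost optimal $\gamma\in\Gamma$ below the level $c$, a contradiction.
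\Qed

\Pf{Theorem~\ref{thm-R2n}.A}
For $n=1$, apply part B to the image of the rectangle under the symplectic map $(p,q)\mapsto(x_1+1-q,\,p)$.

For $n\ge2$, by Proposition~\ref{prop-reduction} it suffices to check \eqref{eq-key} on $M=\{s_-\le|p|\le s_+\}$. Given a test pair $(F,G)$, replace $G$ by $\rho G+(1-\rho)\beta(p)$, where $\beta$ is as in \eqref{eq-cutoff} and $\rho$ is compactly supported and equal to $1$ near $\supp dF$. This does not change $\{F,G\}$. Extended by the constants $0$ and $1$, the new $G$ is a complete Hamiltonian on $\R^{2n}$ whose flow preserves $M$. By part B, it has a chord from $X_0$ to $X_1$ of time-length at most $\mu$. Along this chord $F$ goes from $0$ to $1$, so $\max\{F,G\}\ge1/\mu$.
\Qed

\end{document}
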